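# A two-gadget proof that sparse Dyck-2 reachability is cubic-hard

Claude

*Autonomous unpublished manuscript*

**Abstract.** Koutris and Deep proved that, under the combinatorial $k$-Clique hypothesis, no combinatorial algorithm solves Dyck-2 reachability on graphs with $m$ edges in time $O(m^{3-\varepsilon})$. We give a half-page proof. The hard instance is a single regular expression built from two gadgets, and it needs no encoding of vertex names.

Koutris and Deep also apply their gadgets to Andersen's pointer analysis. We give a short proof of the cubic bound for directed reachability with Andersen's grammar. For the pointer analysis itself, we show that their reduction is incorrect.

## 1. The theorem, earlier proofs, and what is new

The Dyck language $D_d$ consists of the balanced words over $d$ types of brackets. For $d=2$ it is generated by
$$S\to\text{(empty word)}\mid SS\mid aS\bar a\mid bS\bar b .$$
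(The grammar displayed in [9] omits the rule $S\to SS$, but the text and proof there use this standard language.)

*On-demand Dyck-$d$ reachability* takes an edge-labelled digraph with $m$ edges and two vertices $s,t$. It asks whether some $s$–$t$ walk spells a word of $D_d$. The *all-pairs* version asks this for every pair. Both are solvable in $O(m^3)$ time [15].

The *combinatorial $k$-Clique hypothesis* says that, for all $k\ge3$ and $\delta>0$, no combinatorial algorithm detects a $k$-clique in an $n$-vertex graph in time $O(n^{k-\delta})$. As usual, "combinatorial" is an informal term that excludes methods such as fast matrix multiplication.

Part (b) below is the main lower bound of Koutris and Deep [9, Theorem 3.2]. We use the numbering of their arXiv version throughout.

**Theorem 1.**

**(a)** Fix $k\ge1$. Given a simple $n$-vertex graph $G$, one can build in time $O(n^{k+1})$ a labelled acyclic digraph $H$ with at most $9n^{k+1}$ edges, and vertices $s,t$, such that some $s$–$t$ path spells a word of $D_2$ if and only if $G$ has a $3k$-clique.

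**(b)** Assume the combinatorial $k$-Clique hypothesis. For every $d\ge2$ and $\varepsilon>0$, no combinatorial algorithm solves on-demand or all-pairs Dyck-$d$ reachability in time $O(m^{3-\varepsilon})$.

The clique hypothesis for unrestricted algorithms was recently refuted; see the references in [5]. Part (b), like the original theorem, concerns only combinatorial algorithms. Part (a) is unconditional.

### Earlier work

Abboud, Backurs and Vassilevska Williams [1] reduced $3k$-Clique to parsing a fixed context-free language. Together with general reductions to Dyck reachability [6, 7], this gives (b). According to [9], Schepper [14] obtained (b) through pushdown automata. Koutris and Deep gave a direct reduction, which is the simplest earlier proof I know.

Later clique reductions for related problems adapt [1] (see [12]) or store cliques on the stack using binary vertex names (see [4]). Cubic bounds in the number of vertices, for dense inputs, appear in [8, 10]. An unconditional $N^{2-\varepsilon}$ lower bound for multitape Turing machines, with $N$ the input size, is proved in [5].

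### What is new

Like the earlier proofs, ours views a $3k$-clique as a triangle of $k$-cliques, an idea of Nešetřil and Poljak [11]. Two changes remove most of the construction in [9].

1. **Sets replace lists.** Two cliques are completely joined exactly when one is a subset of the other's common neighbourhood. This can be tested with one bracket per vertex. The test is the familiar coordinate gadget of Orthogonal Vectors reductions, as in [3]; see also [2] for triangles in graphs defined by orthogonality.
2. **Neighbourhoods only open brackets, and cliques only close them.** Cut the word `(()())` into the pieces `((`, `)(`, `))`. Every two pieces share exactly one matched pair. So one opening gadget and one closing gadget test all three sides of the triangle.

| | Koutris–Deep | This paper |
|---|---|---|
| A clique is encoded as | a sorted list of $k$ binary names | one bit per vertex |
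| Gadgets | two vertex encodings, and four clique gadgets built from them | two |
| Neighbourhood test | $k$ stages of parallel subpaths | one path with some edges doubled |
| The first clique is | written on the stack and read back | never written |
| Edges | $O(n^{k+1}\log n)$ | at most $9n^{k+1}$ |

Section 2 is the entire proof of Theorem 1, and it uses no outside result. Sections 3 and 4 concern the application to Andersen's analysis [9, Theorem 6.1]. I prove that bound for directed graphs, which is the setting its published argument addresses. I do not prove it for the pointer analysis itself. There the published reduction gives wrong answers (Proposition 4).

## 2. Proof of Theorem 1

Let $G$ have vertex set $\{1,\dots,n\}$. For a $k$-clique $A$, let $N(A)$ be the set of vertices adjacent to every vertex of $A$. Define two regular expressions, where $+$ denotes choice:

$$
\mathrm{Open}_A=o_1o_2\cdots o_n,\qquad
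o_v=\begin{cases}(a+b)&\text{if }v\in N(A),\\ a&\text{otherwise,}\end{cases}
$$

$$
\mathrm{Close}_A=c_n\cdots c_2c_1,\qquad
c_v=\begin{cases}\bar b&\text{if }v\in A,\\ \bar a&\text{otherwise.}\end{cases}
$$

The word $\mathrm{Close}_B$ closes exactly one word of $n$ opening brackets, namely the one whose $b$'s are at the positions in $B$. Hence

$$
\mathrm{Close}_B\text{ closes some word of }\mathrm{Open}_A\iff B\subseteq N(A). \tag{1}
$$

**The instance.** With each sum ranging over all $k$-cliques of $G$, let $H$ be the graph of the expression

$$
\Big(\sum_A \mathrm{Open}_A\,\mathrm{Open}_A\Big)
\Big(\sum_B \mathrm{Close}_B\,\mathrm{Open}_B\Big)
\Big(\sum_C \mathrm{Close}_C\,\mathrm{Close}_C\Big). \tag{2}
$$

That is, take vertices $s=h_0,h_1,h_2,h_3=t$. For each summand of the $i$-th factor, add a fresh path from $h_{i-1}$ to $h_i$ that spells it, using two parallel edges for $(a+b)$. The $s$–$t$ paths spell exactly the words of (2).

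Each clique contributes three opening gadgets of at most $2n$ edges and three closing gadgets of $n$ edges. So $H$ has at most $9n^{k+1}$ edges. It is built in time $O(n^{k+1})$ by trying all $k$-sets of vertices.

**Correctness.** Fix $A,B,C$. A corresponding word of (2) has six blocks of length $n$, which open and close in the pattern `( ( ) ( ) )`. It is balanced if and only if block 3 closes block 2, block 5 closes block 4, and block 6 closes block 1. The three opening blocks are chosen independently. By (1), a balanced choice therefore exists if and only if

$$
B\subseteq N(A),\qquad C\subseteq N(B),\qquad C\subseteq N(A).
$$

Since $G$ has no loops, these inclusions say exactly that $A,B,C$ are disjoint and that their union is a clique. Every $3k$-clique splits into three such $k$-cliques. This proves (a).

**The exponent.** Suppose an algorithm as in (b) exists. We may assume $\varepsilon\le1$. Fix $k\ge4/\varepsilon$ and run the algorithm on $H$, which is a Dyck-$d$ instance for every $d\ge2$. Its answer for $(s,t)$ detects $3k$-cliques combinatorially in total time

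$$
O\big(n^{(k+1)(3-\varepsilon)}\big)=O\big(n^{3k-1}\big).
$$

This contradicts the hypothesis and proves (b). ∎

*Remark.* If parallel edges are not allowed, subdivide every edge into two edges with the same label. The blocks then have length $2n$, and the argument is unchanged.

## 3. Andersen's grammar

Andersen's analysis takes relations $\alpha,e,\beta,\gamma$ and computes the least relation $T$ satisfying

$$
\begin{aligned}
T(x,y)&\leftarrow\alpha(x,y), &\qquad T(w,y)&\leftarrow T(w,z),\,T(z,x),\,\beta(x,y),\\
T(x,y)&\leftarrow T(x,z),\,e(z,y), & T(w,z)&\leftarrow T(w,x),\,\gamma(x,y),\,T(z,y).
\end{aligned}
$$

Following Reps [13], write $\bar\ell$ for an $\ell$-edge traversed backwards and $\bar T$ for the inverse of $T$. The rules become the grammar

$$
T\to\alpha\mid Te\mid TT\beta\mid T\gamma\bar T,\qquad
\bar T\to\bar\alpha\mid\bar e\bar T\mid\bar\beta\bar T\bar T\mid T\bar\gamma\bar T. \tag{3}
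$$

Two problems must be distinguished.

- The *directed problem* is reachability for grammar (3) in an arbitrary labelled digraph.
- The *pointer analysis* is the special case in which every edge comes with its reverse edge.

Theorem 6.1 of [9] states the cubic bound for the pointer analysis. Its proof [9, Appendix D] parses only the left-to-right paths of the constructed graph, so it addresses the directed problem. That problem needs no new clique gadgets.

**Corollary 2.** The lower bound of Theorem 1(b) holds for the directed problem.

*Proof.* Define a homomorphism $\varphi$ by

$$
\varphi(a)=\alpha\alpha,\quad \varphi(\bar a)=\beta\beta,\quad
\varphi(b)=\gamma\alpha,\quad \varphi(\bar b)=\bar\gamma\bar\alpha .
$$

Given a Dyck-2 instance, replace each edge labelled $x$ by a fresh path spelling $\varphi(x)$. Add a new source with an $\alpha$-edge to $s$. The result has $2m+1$ edges. It remains to show that $T\Rightarrow^*\alpha\,\varphi(w)$ if and only if $w\in D_2$.

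For $w\in D_2$ we prove $T\Rightarrow^*T\varphi(w)$ by induction; this also gives $T\Rightarrow^*\alpha\varphi(w)$. The empty word and concatenation are immediate. For nesting, use

$$
T\Rightarrow^* T\,T\,T\beta\beta\Rightarrow^* T\,\alpha\,\alpha\varphi(w)\,\beta\beta,
\qquad
T\Rightarrow^* T\gamma\,T\bar\gamma\bar T\Rightarrow^* T\,\gamma\,\alpha\varphi(w)\,\bar\gamma\bar\alpha .
$$

Conversely, let $\psi$ be the homomorphism that erases $e,\bar e$ and maps

$$
\alpha\mapsto a,\qquad \beta,\bar\gamma\mapsto\bar a,\qquad
\gamma,\bar\beta\mapsto b,\qquad \bar\alpha\mapsto\bar b .
$$

Induction over the eight rules of (3) shows that $\psi$ maps words derived from $T$ into $aD_2$, and words derived from $\bar T$ into $D_2\bar b$. So $T\Rightarrow^*\alpha\varphi(w)$ implies $\psi\varphi(w)\in D_2$.

The map $\psi\varphi$ replaces each opening bracket $x$ by $xa$ and each closing bracket $\bar x$ by $\bar a\bar x$. It only keeps an extra $a$ above each stack symbol. Hence $w\in D_2$. ∎

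## 4. The published reduction fails for the pointer analysis

Write $x\rhd y$ ("$x$ points to $y$") when $T(y,x)$ holds. The two nonlinear rules let a true fact $x\rhd y$ take a *step* to another true fact:

- **Load.** If $\beta(x,x')$ and $y\rhd z$, it steps to $x'\rhd z$.
- **Store.** If $\gamma(u,x)$ and $u\rhd z$, it steps to $y\rhd z$.

In both cases $y\rhd z$ is true. Call two true facts $x_1\rhd y_1$ and $x_2\rhd y_2$ *crossed* if $x_1\rhd y_2$ or $x_2\rhd y_1$.

**Lemma 3.** If two crossed facts each take one step, the resulting facts are crossed.

*Proof.* By symmetry, assume $x_1\rhd y_2$. Let the new facts be $x_1'\rhd z_1$ and $x_2'\rhd z_2$.

If the first fact takes a load step, then $x_1\rhd y_2\rhd z_2$ gives $x_1'\rhd z_2$.

If it takes a store step, the same store applied to $x_1\rhd y_2$ gives $y_2\rhd z_1$. Then $x_2'\rhd z_1$. Indeed, if the second fact takes a store step, then $x_2'=y_2$. If it takes a load step, apply that load to $x_2\rhd y_2\rhd z_1$. ∎

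We recall what we need of the reduction in [9, Section 6 and Appendix D]. The vertices of $G$ are numbered $1,\dots,n$, and

$$
L(v)=\alpha^{v+1}\gamma,\qquad L^R(v)=\bar\gamma\bar\alpha\beta^v .
$$

For a $k$-clique $X$ listed as $v_1,\dots,v_k$, put $L(X)=L(v_1)\cdots L(v_k)$ and $L^R(X)=L^R(v_k)\cdots L^R(v_1)$. Write $X\sim Y$ if $Y\subseteq N(X)$. The instance has hubs $p,h_1,h_2,q$ and contains the following paths.

- For $X\sim Y$, a path from $p$ to $h_1$ spells $\alpha L(X)L(Y)$. The node $u_X$ reached after $\alpha L(X)$ depends only on $X$.
- For $Y\sim Z$, a path from $h_1$ to $h_2$ spells $\alpha L^R(Y)\gamma L(Z)$. The node $r_Y$ reached after $\alpha L^R(Y)$ depends only on $Y$.
- For $Z\sim X$, a path from $h_2$ to $q$ spells $\alpha L^R(Z)\bar\gamma\bar\alpha L^R(X)\beta$.

It is claimed in [9] that $T(p,q)$ holds only if $G$ has a $3k$-clique.

**Proposition 4.** For every $k\ge2$ there is a graph with no $3k$-clique for which this instance satisfies $T(p,q)$.

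*Proof.* Arrange six disjoint $k$-cliques $X_1,Y_1,Z_1,X_2,Y_2,Z_2$ in a cycle, and join consecutive ones completely. The largest clique has $2k$ vertices. Number the $6k$ vertices so that

$$
Y_1=\{2,4,\dots,2k\},\qquad Y_2=\{1,3,\dots,2k-3\}\cup\{3k-1\}.
$$

These two sets are disjoint, and each has sum $k(k+1)$.

We first count steps. Suppose that $x\rhd y$, that the path $n_0,n_1,\dots,n_{v+1},y$ spells $L(v)$, and that the path $x,f,t_0,\dots,t_v$ spells $L^R(v)$. The $\alpha$-edges give $n_{j+1}\rhd n_j$ and $f\rhd t_0$. Two stores lead from $x\rhd y$ to $y\rhd t_0$ and then to $t_0\rhd n_v$. A further $v$ loads lead to $t_v\rhd n_0$. So matching $L(v)$ against $L^R(v)$ takes $v+2$ steps.

For $i=1,2$, let $g_i$ be the node just after $h_1$ on the path to $r_{Y_i}$. The facts $g_1\rhd h_1$ and $g_2\rhd h_1$ are crossed, because they have the same target. Since $X_i\sim Y_i$, we can match $L(Y_i)$ against $L^R(Y_i)$. This takes $g_i\rhd h_1$ to $r_{Y_i}\rhd u_{X_i}$ in $k(k+1)+2k$ steps, the same number for both $i$. By Lemma 3,

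$$
r_{Y_1}\rhd u_{X_2}\quad\text{or}\quad r_{Y_2}\rhd u_{X_1}.
$$

Take $(X,Y,Z)=(X_2,Y_1,Z_1)$ in the first case and $(X_1,Y_2,Z_2)$ in the second. Then $T(u_X,r_Y)$ holds and $Y\sim Z\sim X$.

Grammar (3) gives $T\Rightarrow^*\alpha T\beta$ and $T\Rightarrow^*T\gamma T\bar\gamma\bar\alpha$, and hence $T\Rightarrow^*L(v)\,T\,L^R(v)$. Combining these,

$$
T\Rightarrow^*\ \alpha L(X)\;\;T\;\;\gamma L(Z)\,\alpha L^R(Z)\,\bar\gamma\bar\alpha\,L^R(X)\beta .
$$

The word before the remaining $T$ labels a path from $p$ to $u_X$. The word after it labels a path from $r_Y$ to $q$. Since $T(u_X,r_Y)$ holds, so does $T(p,q)$. ∎

Proposition 4 refutes the reduction, not the statement of [9, Theorem 6.1]. As far as I know, a cubic lower bound for the pointer analysis in terms of the number of statements is therefore open. The cubic bound in terms of the number of variables [10] is unaffected, as is Theorem 1.
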